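\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[Faces of Level-1 Network Polytopes]{Faces and Facets of the Level-1 Network Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The level-1 network polytopes BME($n,k$) of Durell and Forcey run from the Symmetric Travelling Salesman polytope, at $k=0$, to the Balanced Minimum Evolution polytope, at $k=n-3$. Every 1-nested network determines a face. We find the dimension of each of these faces, for every $k$. The formula contains the vertex and split-facet theorems of Durell and Forcey, and proves their conjecture on splits with a part of size two. We also prove their conjecture on lower bound facets for all $n\ge5$. Conversely, no other travelling salesman facet meets BME($n,k$) when $k\ge n-4$. For smaller $k$, a travelling salesman face defined by a metric with $m\ge3$ distinct points keeps its dimension whenever $k\le n-m-2$, and this range is optimal. We also give a general lifting theorem for facets, and the exact range of $k$ for a large class of combs.
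\end{abstract}
\maketitle

\section{Introduction}
Balanced minimum evolution (BME) selects a phylogenetic tree on $n$ taxa by minimizing a linear functional over a polytope BME($n$). Durell and Forcey \cite{DF} extended this approach to networks. Their polytopes BME($n,k$), for $0\le k\le n-3$, are nested after scaling between the Symmetric Travelling Salesman polytope STSP($n$) and BME($n$). They proved that binary level-1 networks with $k$ nontrivial bridges give vertices, that each 1-nested network $S$ gives faces $F_k(S)$, and that splits with both parts larger than two give facets. They conjectured that for $k\le n-4$ the remaining nontrivial splits and the inequalities $x_{ij}\ge0$ give facets as well.

Our main result, Theorem~\ref{t:dim}, is the dimension of every network face:
$$
\dim F_k(S)=\sum_{v\text{ free}}\frac{\deg v\,(\deg v-3)}{2}+\sum_{\substack{\{u,v\}\text{ linked}\\ \kappa(u,v)\le K(S)-k}}\omega_u\omega_v .
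$$
All the terms are read directly from the network. Vertices and split facets are the two extreme cases.

Sections~\ref{basics} and~\ref{poly} contain definitions and earlier results, and Section~\ref{faces} proves the formula. In Section~\ref{facets} we settle both conjectures, in Theorems~\ref{t:split} and~\ref{t:lb}. Theorem~\ref{t:only} is the converse: no other facet of STSP($n$) meets the scaled BME($n,n-4$). In Section~\ref{lift} we turn to arbitrary faces of STSP($n$). Theorem~\ref{t:stable} shows that a face defined by a metric with $m\ge3$ distinct points keeps its dimension for $k\le n-m-2$, and Theorem~\ref{t:lift} lifts facets from smaller network polytopes to larger ones. Finally, in Section~\ref{combs} we show that a comb with $t\ge5$ teeth and no cell of size two gives a facet exactly when $k\le n-t-3$. Combs with three teeth show that the range in Theorem~\ref{t:only} is sharp.

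\section{Basics}\label{basics}
Let $n\ge4$. A \emph{tour} is a circular ordering of $[n]$ up to reversal, seen as a Hamiltonian cycle. A \emph{split} $A|B$ is a partition of $[n]$ into two nonempty parts. It is \emph{nontrivial} if neither part is a singleton. Two splits \emph{cross} if each part of one meets each part of the other.

A \emph{1-nested network} is a connected simple graph with leaves $[n]$, no node of degree two, no triangle, and no edge in two cycles. It is \emph{binary level-1} if all its other nodes have degree three. Up to displaying the same splits, 1-nested networks correspond to PC-trees \cite{GHS,FS}: pull the cycles apart by as many bridges as can be added without adding splits, and shrink each cycle to a node. We use only this second description.

\begin{defn}
A \emph{network} $S$ is a tree with leaves $[n]$ and no node of degree two, in which each internal node is \emph{rigid} or \emph{free}. A rigid node has a circular order on its edges, up to reversal. Nodes of degree three are rigid. An edge between internal nodes is a \emph{bridge}. The network is \emph{binary} if it has no free node.
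\end{defn}

Thus a rigid node of degree at least four stands for a cycle, and our bridges are the nontrivial bridges of \cite{DF}. For an edge $e$ at a node $v$, the \emph{branch} $L_v(e)$ is the set of leaves reached from $v$ through $e$. The \emph{tours of $S$} are the leaf orders of the plane drawings which respect the rigid nodes. The splits \emph{displayed} by $S$ are given by the branches, and by the unions of consecutive branches at a rigid node. They are exactly the splits whose parts are intervals in every tour of $S$ \cite{FS}. Conversely, a tour in which all these parts are intervals is a tour of $S$.

A drawing of a binary network $N$ is a choice of orientation $\varepsilon_p=\pm1$ at each internal node $p$. Opposite choices give the same tour, so $k$ bridges give $2^k$ tours. \emph{Twisting} a bridge reverses the interval on one side of it. \emph{Contracting} a bridge $pq$ means fixing the value of $\varepsilon_p\varepsilon_q$ and merging $p$ with $q$. Each of the two contractions keeps half of the tours.

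A path in a network is \emph{admissible} if its two edges at each interior rigid node are consecutive. We also apply this word to the pair of leaves at the ends of a path. Consider a path with $\ell\ge1$ interior nodes, and the two sets of leaves beyond its end edges. A tour has at most one edge between these sets. It has one exactly when the path always takes the sharpest left turn in the drawing, or always the sharpest right turn. For an admissible path in a binary network, this happens for exactly two opposite choices of the $\ell$ signs. We call this the \emph{turn rule}.

The \emph{deficiency} of a binary network with $k$ bridges is $n-3-k=\sum_v(\deg v-3)$, summed over internal nodes. \emph{Grafting} a rooted binary tree in place of a leaf preserves the deficiency. \emph{Restricting} to a subset of the leaves does not increase it, and the tours of the restriction are the restrictions of the tours, each occurring equally often. A \emph{cherry} is a branch with two leaves.

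For a rooted binary tree $\tau$, let $p(\tau)$ be the vector with entry $2^{-\operatorname{depth}(a)}$ at the leaf $a$. Its entries sum to 1.

\begin{lemma}\label{l:avg}
Let $I$ be a finite set with $|I|\ge3$.
\begin{enumerate}
\item The differences $p(\tau)-p(\tau')$, for trees with leaves $I$, span the vectors with sum zero.
\item Let $g:I\to\mathbb R$ and $h\in\{1,2\}$. Suppose the mean of $g$ on each $h$-subset is a convex combination, with positive coefficients, of all the remaining values. Then $g$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), exchange two leaves of different depths. For (2), take the $h$ largest values.
\end{proof}

\section{Polytopes}\label{poly}
For a binary network $N$, let $y(N)$ be the average of the incidence vectors of its tours. For trees this description is due to Semple and Steel \cite{SS}. By the turn rule, $y_{ij}(N)=2^{-b}$ if $i,j$ are joined by an admissible path with $b$ bridges, and $y_{ij}(N)=0$ otherwise.

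\begin{defn}
The polytope $P(n,k)$ is the convex hull of the points $y(N)$, for $N$ binary with $n$ leaves and $k$ bridges. The polytope of \cite{DF} is $\operatorname{BME}(n,k)=2^kP(n,k)$, with coordinates $x=2^ky$.
\end{defn}

For disjoint sets $A,B$ write $y(A:B)=\sum_{i\in A,j\in B}y_{ij}$, and put
$$\delta_A=y(A:[n]\setminus A),\qquad s_A=\tfrac12\delta_A-1 .$$
The $\delta_{\{i\}}$ are the \emph{degree functionals}. We use the elementary fact that a function on the pairs of a set of size at least three has the form $f_{ab}=\gamma_a+\gamma_b$ if and only if
\begin{equation}\label{e:four}
f_{ac}+f_{bd}=f_{ad}+f_{bc}\quad\text{for all distinct }a,b,c,d.
\end{equation}

\subsection{Known faces}
By \cite[Theorems 4.7 and 4.8]{DF},
\begin{equation}\label{e:nest}
\operatorname{STSP}(n)=P(n,0)\supseteq P(n,1)\supseteq\dots\supseteq P(n,n-3).
\end{equation}
All these polytopes have dimension $n(n-3)/2$, and their affine hull is given by the equations $\delta_{\{i\}}=2$. For trees the dimension goes back to \cite{EHPY}.

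The \emph{split inequality} $s_A\ge0$ is tight at the networks displaying $A|B$. For a network $S$, let $F_k(S)$ be the face of $P(n,k)$ on which the inequalities of all its splits are tight. Its vertices are the binary networks with $k$ bridges whose tours are all tours of $S$. These are the faces of \cite[Theorem 4.5]{DF}, studied further by Forcey and Scalzo \cite{FS}.

For BME($n$), clade faces were described in \cite{HHY}, and split facets and other families in \cite{FKS1,FKS2,CPW}. The facets of BME(6) are computed in \cite{CPB}. Durell and Forcey used \eqref{e:nest} to carry the split facets of BME($n$) to every $k$. For $0<k<n-3$ they verified their two conjectures when $n=5$. The conjecture on splits also appears in \cite{DDF}.

\subsection{STSP}
A facet $F$ of STSP($n$) \emph{survives at $k$} if $F\cap P(n,k)$ is a facet of $P(n,k)$. By \eqref{e:nest} it then survives at every smaller $k$. Note that $y(N)$ lies on a face of STSP($n$) exactly when all the tours of $N$ do.

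A \emph{semimetric} $d$ is a metric in which zero distances are allowed. Its \emph{classes} are the maximal sets of leaves at distance zero. Deleting a leaf from a tour does not increase its $d$-length. By adding degree functionals, any inequality $d\cdot y\ge d_0$ can be put in the \emph{tight triangular} form of Naddef and Rinaldi \cite{NR1}: $d$ is a semimetric, and for each $v$ there are two other leaves $p,q$ with $d_{pq}=d_{pv}+d_{vq}$. Table~\ref{tab} lists the exact ranges of survival proved below.

\begin{table}[ht]
\begin{tabular}{|l|l|}
\hline
facet of STSP($n$) & survives exactly for\\
\hline\hline
split, both parts larger than two \cite{DF} & $k\le n-3$\\
split, a part of size two & $k\le n-4$\\
lower bound $y_{ij}\ge0$, $n\ge5$ & $k\le n-4$\\
comb, three teeth covering $[n]$ & $k\le n-5$\\
comb, $t\ge5$ teeth & $k\le n-t-3$\\
\hline
\end{tabular}
\medskip
\caption{Facets shared by STSP($n$) and BME($n,k$). The combs have no cell of size two.}\label{tab}
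\end{table}

\section{Dimensions of faces}\label{faces}
Fix a network $S$. A \emph{resolution} of $S$ replaces each free node $v$ by a binary tree $\tau_v$ whose pendant edges are the edges at $v$. It is a binary network whose tours are tours of $S$, and its number of bridges is
$$K=K(S)=\#\{\text{bridges of }S\}+\sum_{v\text{ free}}(\deg v-3).$$

\begin{defn}
Put $\omega_v=1$ if $v$ is rigid and $\omega_v=\deg v-2$ if $v$ is free. Two distinct internal nodes are \emph{linked} if the path between them is admissible. Their \emph{cost} $\kappa(u,v)$ is $0$ if both are free, $2$ if both are rigid and they are not adjacent, and $1$ otherwise.
\end{defn}

Equivalently, $\kappa(u,v)$ counts the edges of the path which are incident to a rigid end.

\begin{thm}\label{t:dim}
The face $F_k(S)$ is empty for $k>K$. For $0\le k\le K$,
$$
\dim F_k(S)=\sum_{v\text{ free}}\frac{\deg v\,(\deg v-3)}{2}+\sum_{\substack{\{u,v\}\text{ linked}\\ \kappa(u,v)\le K-k}}\omega_u\omega_v .
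$$
In particular $F_k(S)$ and $F_0(S)$ have the same affine hull when $k\le K-2$.
\end{thm}

For example, if $S$ is binary then $F_K(S)$ is a point, which recovers the vertices found in \cite{DF}. If $S$ is a binary tree, the dimension is $n-3$ for $k=n-4$, and $\binom{n-2}{2}$ for all smaller $k$. We need one lemma.

\begin{lemma}\label{l:count}
Let $N$ be a binary network with $k$ bridges whose tours are tours of $S$. If $r$ of the splits given by bridges of $S$ are not given by bridges of $N$, then $k+r\le K$.
\end{lemma}
\begin{proof}
If two intervals of a tour give crossing splits, reversing one breaks the other. So no bridge of $N$ crosses a split displayed by $S$. The splits given by the edges of $N$ and of $S$ are therefore those of a single tree, which has $k+r$ internal edges and is obtained by expanding nodes of $S$. No rigid node is expanded, since a partition of its branches with at least two on each side crosses the union of some two consecutive branches. A free node $v$ yields at most $\deg v-3$ new edges.
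\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
The face is empty for $k>K$ by the lemma. For $k\le K$ it contains the points of all resolutions, by \eqref{e:nest}.

\emph{Coordinates.} For an internal node $v$ let $Z_v(e,f)=y(L_v(e):L_v(f))$, where $e,f$ are distinct edges at $v$. For linked $u,v$, let $E_{u|v}$ be the set of edges at $u$ which extend the path from $v$ to $u$ admissibly. It has $\omega_u+1$ elements. Define the matrix
$$Z_{uv}(e,f)=y(L_u(e):L_v(f)),\qquad e\in E_{u|v},\ f\in E_{v|u},$$
and let $\widehat Z_{uv}$ be its orthogonal projection to the matrices with zero row and column sums.

We claim that a vector $y$ which vanishes on inadmissible pairs is determined by the $Z_v$ and the $\widehat Z_{uv}$. Indeed, let $w$ be the neighbor of $v$ towards $u$. Each row sum of $Z_{uv}$ is an entry of $Z_{uw}$, or of $Z_u$ if $w=u$, and similarly for columns. By induction on distance every $Z_{uv}$ is determined. Each admissible $y_{ij}$ is an entry of some $Z_v$ or $Z_{uv}$, which proves the claim.

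\emph{Upper bound.} On $F_k(S)$ the array $Z_v$ is constant if $v$ is rigid, and lies in STSP($\deg v$) if $v$ is free. Let $y(N)$ be a vertex of $F_k(S)$ and suppose $\kappa(u,v)>K-k$. By Lemma~\ref{l:count} there is a rigid end, say $u$, whose edge towards $v$ gives a bridge of $N$. Twisting it permutes the tours of $N$ and exchanges the two rows of $Z_{uv}$. So the rows are equal at $y(N)$, and $\widehat Z_{uv}=0$. Each remaining $\widehat Z_{uv}$ lies in a space of dimension $\omega_u\omega_v$. This gives the upper bound.

\emph{Lower bound.} Suppose that an affine function
$$\varphi=\varphi_0+\sum_{v\text{ free}}\varphi_v(Z_v)+\sum_{\kappa(u,v)\le K-k}\langle\Phi_{uv},Z_{uv}\rangle$$
vanishes on $F_k(S)$, where each $\Phi_{uv}$ has zero row and column sums. We must show that each $\Phi_{uv}$ is zero and each $\varphi_v$ is constant on STSP($\deg v$).

Suppose $\Phi_{uv}\ne0$, with $u,v$ as far apart as possible. Then no other term of $\varphi$ has a path containing both $u$ and $v$. Take a resolution of $S$ and give its nodes independent uniform signs $\varepsilon_p$, producing a random tour. Let $J$ be the set of the $\kappa(u,v)$ bridges counted by the cost, and put $W=\prod_{pq\in J}\varepsilon_p\varepsilon_q$. Fixing the factors of $W$ amounts to contracting $J$. This leaves at least $k$ bridges, so the resulting point lies in $F_k(S)$. Hence
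\begin{equation}\label{e:moment}
\mathbb E[W\varphi]=0\quad\text{for every resolution.}
\end{equation}
By the turn rule, each term of $\varphi$ depends only on the trees and signs at the nodes of its own path. Also, the event $Z_{uv}(e,f)=1$ fixes the signs along the path from $e$ to $f$ up to a common factor, and so fixes $W$. Thus $\mathbb E[WZ_{uv}(e,f)]=\pm2^{1-\ell}$, where $\ell$ is the number of interior nodes of that path in the resolution. At a rigid end, the two choices of edge require opposite orientations. At a free end, we root its tree at the edge leading to the other end.

First suppose that $u,v$ are adjacent, with $u$ rigid and $v$ free. Then $W=\varepsilon_u\varepsilon_q$ for the root $q$ of $\tau_v$, so a term which avoids $u$ or $v$ contributes zero to \eqref{e:moment}. We get $(1,-1)\Phi_{uv}\beta=0$, where $\beta$ is $p(\tau_v)$ with the entries on one side of the root negated. Take trees with a single leaf on one side of the root. By Lemma~\ref{l:avg}(2) the row vector $(1,-1)\Phi_{uv}$ is constant. Since $\Phi_{uv}$ has zero row and column sums, it is zero.

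In all other cases $W$ involves no node of a tree at a free end. Fix the trees at all nodes other than $u,v$. Then
$$\mathbb E[WZ_{uv}]=\lambda\,\alpha_u\alpha_v^{T},$$
where $\alpha_w=(1,-1)^T$ at a rigid end, $\alpha_w=p(\tau_w)$ at a free end, and $\lambda\ne0$ does not depend on the trees at the ends. For each free end, take the difference of \eqref{e:moment} over two choices of its tree. This cancels the terms avoiding that end. A term avoiding a rigid end $w$ contributes zero, since $W$ is odd in $\varepsilon_w$. Only the term of $\Phi_{uv}$ remains. By Lemma~\ref{l:avg}(1), $\alpha^T\Phi_{uv}\beta=0$ for all $\alpha,\beta$ with sum zero, so again $\Phi_{uv}=0$.

Both cases give a contradiction, so all the $\Phi_{uv}$ vanish. Finally, at a resolution we have $Z_v=y(\tau_v)$. These points vary independently, and they affinely span STSP($\deg v$). So each $\varphi_v$ is constant there.
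\end{proof}

\begin{corollary}\label{c:aff}
For a binary network $N$, the affine hull of its tours is given by the degree equations, the equations $s_A=0$ for its splits, and the equations $y_{ij}=0$ for its inadmissible pairs.
\end{corollary}
\begin{proof}
Since $y(A:B)=1+s_A+s_B-s_{A\cup B}$, these equations fix every $Z_v$. By the claim on coordinates, the dimension of their solution set is at most the number of linked pairs. That number is $\dim F_0(N)$.
\end{proof}

\section{Facets}\label{facets}
We first complete \cite[Theorem 5.1]{DF}.

\begin{thm}\label{t:split}
A nontrivial split gives a facet of $\operatorname{BME}(n,k)$ if and only if $k\le n-4$ or both its parts have more than two elements.
\end{thm}
\begin{proof}
Let the parts have sizes $a$ and $b$. The network displaying only this nontrivial split has two adjacent internal nodes, of degrees $a+1$ and $b+1$, and $K=n-3$. Their cost is $0$ if $a,b\ge3$ and $1$ otherwise. When the pair is counted, Theorem~\ref{t:dim} gives dimension
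$$\frac{(a+1)(a-2)}2+\frac{(b+1)(b-2)}2+(a-1)(b-1)=\frac{n(n-3)}2-1 .$$
Otherwise the positive term $(a-1)(b-1)$ is missing.
\end{proof}

A binary network with $n-4$ bridges has one node of degree four, and its four branches carry binary trees. We write $[A,B,C,D]$ for any such network with these branches in circular order. Its inadmissible pairs join $A$ to $C$ or $B$ to $D$.

\begin{thm}\label{t:lb}
For $n\ge5$ and $k\le n-4$, each inequality $x_{ij}\ge0$ gives a facet of $\operatorname{BME}(n,k)$.
\end{thm}
\begin{proof}
It suffices to take $k=n-4$ and $\{i,j\}=\{1,2\}$. Put $R=\{3,\dots,n\}$. The linear functionals constant on the face form a space invariant under the permutations preserving $\{1,2\}$. Let $f$ be in this space, and let $(ab),(cd)$ be disjoint transpositions preserving $\{1,2\}$. Then
$$(1-(ab))(1-(cd))f=(f_{ac}-f_{bc}-f_{ad}+f_{bd})(y_{ac}-y_{bc}-y_{ad}+y_{bd})$$
vanishes on the face. If $a,b,c,d\in R$, the second factor is positive at $[\{1\},\{a,c\},\{2\},D]$, where $D$ holds the remaining leaves. If $(c,d)=(1,2)$, it equals $3/2$ at $[\{1,a\},\{b\},\{2\},D]$. So the first factor is zero in both cases.

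By \eqref{e:four}, after subtracting degree functionals we have $f_{ab}=0$ and $f_{1a}=f_{2a}=g_a$ for $a,b\in R$. Now
$$(1-(ab))f=(g_a-g_b)(y_{1a}+y_{2a}-y_{1b}-y_{2b})$$
vanishes on the face. At $[\{1\},\{a\},\{2\},D]$ the second factor is at least 1, because $|D|\ge2$. So $g$ is constant, and $f$ is a combination of $y_{12}$ and degree functionals.
\end{proof}

The case $n=4$ must be excluded, since there the face is a vertex of a triangle. Next we show that the two conjectures left nothing out at $k=n-4$.

\begin{thm}\label{t:only}
Let $n\ge5$. The only facets of $\operatorname{STSP}(n)$ which meet $P(n,n-4)$ are the split facets and the lower bound facets. Hence these are exactly the facets surviving at $n-4$, and the splits with both parts larger than two are exactly those surviving at $n-3$.
\end{thm}
\begin{proof}
Let the facet $d\cdot y\ge d_0$ contain $y(N)$, where $N=[A,B,C,D]$. The \emph{slack vector} of $y$ lists $s_Z(y)$ for the nontrivial splits of $N$, and $y_{ij}$ for its inadmissible pairs. By Corollary~\ref{c:aff}, $d\cdot y-d_0$ is a linear function $\ell$ of the slack vector. Counting the contribution of each pair to the cuts gives
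\begin{equation}\label{e:rel}
s_{A\cup B}+s_{A\cup D}\;=\;s_A+s_C+y(B:D)\;=\;s_B+s_D+y(A:C),
\end{equation}
where $s_Z$ is omitted when $Z$ is a singleton. Let $\mathcal C$ be the cone of nonnegative vectors satisfying \eqref{e:rel}. It is generated by vectors of two kinds, and we show that each is the slack vector of a tour. Below, every subtree which is kept whole is listed in the order of one of its plane drawings. Such an order can start at any prescribed leaf.

The first kind is the unit vector of $s_Z$, where $Z$ is the leaf set of a proper rooted subtree of a branch. Let $Z_1,Z_2$ be its children and $Z_3$ its sibling. In a tour of $N$, rearrange the interval $Z\cup Z_3$ as $Z_1Z_3Z_2$.

The second kind is a sum of three unit vectors, one from each of the three sums in \eqref{e:rel}. By symmetry let the first be that of $s_{A\cup D}$. Arrange the branches in the circular order $A,B,D,C$. If the second is that of $y_{bd}$, with $b\in B$ and $d\in D$, let these leaves meet at the junction of $B$ and $D$. If it is that of $s_A$ or $s_C$, move one child of that branch into this junction. Treat the junction of $C$ and $A$ in the same way, according to the third unit vector. Each branch has at most one prescribed end leaf, and if it also gives up a child we move the child not containing that leaf. The set $A\cup B$ stays an interval, so \eqref{e:rel} gives $s_{A\cup D}=1$. This tour has the required slack vector.

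Thus $\ell\ge0$ on $\mathcal C$. By Farkas' lemma, $d\cdot y-d_0$ agrees on STSP($n$) with a nonnegative combination of the slack coordinates. So the facet is contained in a split face or a lower bound face, and hence equals it. The last assertion follows from Theorems~\ref{t:split} and~\ref{t:lb}, since trees have no zero coordinates.
\end{proof}

\section{Metrics and lifting}\label{lift}
Every nonempty face of STSP($n$) is the convex hull of the shortest tours for some semimetric. The next theorem therefore applies to all of them.

\begin{thm}\label{t:stable}
Let $d$ be a semimetric on $[n]$ with $m\ge3$ classes, and let $F$ be the face of $\operatorname{STSP}(n)$ minimizing $d$. Then
$$\dim\big(F\cap P(n,k)\big)=\dim F\qquad\text{for }0\le k\le n-m-2 .$$
In particular, if $F$ is a facet then it survives at these $k$. For all $m\ge3$ and $n\ge m+2$ there is such a $d$ for which equality fails at $k=n-m-1$.
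\end{thm}
\begin{proof}
A \emph{run} of a tour is a maximal interval within one class. Call a tour \emph{crossing} if it has the form
$$c=R\,U\,Q\,X\,R'\,Y\,Q'\,Z,$$
where $R,R'$ are runs of one class and $Q,Q'$ are runs of another.

First we show that the noncrossing shortest tours affinely span $F$. Let $c$ as above be shortest. Each of $U,X,Y,Z$ is the interior of a path between the two classes. If two of them were empty, then joining $RR'$ to $QQ'$ by the other two would give a shorter tour. So we may assume that $X,Y,Z$ are nonempty. Let $c_1$ be obtained by moving $R'$ to just before $R$, let $c_2$ be obtained by moving $Q'$ to just after $Q$, and let $c_{12}$ be obtained by both moves. These tours are shortest by the triangle inequality, and they have fewer runs. The two moves alter different edges of $c$, so
$$y(c)=y(c_1)+y(c_2)-y(c_{12}).$$
The assertion follows by induction on the number of runs.

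Now let $c$ be a noncrossing shortest tour, drawn on a circle. Join the leaves of each class to a center in the disc, so that the resulting stars are disjoint. In each region touching at least two stars put a rigid node, and join it to their centers. This gives a plane tree with leaf order $c$. Counting edges gives $\sum(\deg v-1)=m-1$ over the region nodes. Expand the centers into plane binary trees and suppress nodes of degree two. We obtain a binary network $N$ which has $c$ as a tour. Its deficiency is at most $m-3$, so it has at least $n-m$ bridges.

Give each corner of a region node, including the suppressed ones, the distance between its two classes. The sum of these weights is the length of $c$. The boundary walk of any drawing of $N$ passes each corner once, so by the triangle inequality its tour is no longer than $c$. Hence $F_0(N)\subseteq F$. For $k\le n-m-2$, Theorem~\ref{t:dim} puts $y(c)$ in the affine hull of $F_k(N)\subseteq F\cap P(n,k)$. This proves the equality.

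For sharpness, arrange $m$ classes in a circle, at distance 2 if consecutive and 3 otherwise. Let two consecutive classes have size two. Then $F=F_0(S)$, where $S$ has a central rigid node of degree $m$ and one further node for each class of size at least two, free if the size is at least three. Here $K(S)=n-m$, and the two cherries give a linked pair of cost 2. So the dimension drops at $k=n-m-1$.
\end{proof}

We next lift facets of the network polytopes themselves. Given $d$ on the pairs of $[m]$ and a partition $[n]=A_1\cup\dots\cup A_m$, put $d^*_{ab}=d_{uv}$ for $a\in A_u$ and $b\in A_v$, with $d_{vv}=0$. For STSP($n$) this is the zero node lifting, or clique lifting, of \cite{GP,NR1,QW}. The idea of lifting the slack of a split inequality appears in \cite{NP}.

Call a facet \emph{centered at $v$} if it can be defined using only the coordinates $y_{vi}$. Any functional defining it then satisfies \eqref{e:four} on the leaves other than $v$.

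\begin{thm}\label{t:lift}
Let $d\cdot y\ge d_0$ define a facet $G$ of $P(m,j)$. Suppose that for each $v$, either $|A_v|=1$, or $|A_v|\ge3$ and $G$ is not centered at $v$.
\begin{enumerate}
\item There are numbers $\lambda_v$ such that $d^*\cdot y+\sum_v\lambda_vs_{A_v}\ge d_0$ defines a facet of $P(n,n-m+j)$.
\item Suppose also that $d$ is a semimetric and the inequality is valid for $\operatorname{STSP}(m)$. Suppose that whenever $|A_v|\ge3$, the lifting by one extra copy $v'$ of $v$ is tight at a binary network with $y_{vv'}<1$ and deficiency at most $m-3-j$. Then we may take all $\lambda_v=0$.
\end{enumerate}
\end{thm}
\begin{proof}
We expand one leaf $v$ at a time, to $A=A_v$. Let $\mathcal R$ be the set of points obtained by grafting a tree $\tau$ with leaves $A$ at $v$, in a vertex $N$ of $G$. At such a point $y_{ai}=p_a(\tau)y_{vi}(N)$ for $a\in A$ and $i\notin A$. The coordinates inside $A$ depend only on $\tau$, and the others are those of $N$.

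Let $f$ be constant on $\mathcal R$. A double difference gives
$$\sum_{a,i}f_{ai}\,\big(p_a(\tau)-p_a(\tau')\big)\big(y_{vi}(N)-y_{vi}(N')\big)=0 .$$
Both families of differences span the vectors with sum zero, the first by Lemma~\ref{l:avg} and the second because $G$ is not centered at $v$. So $f_{ai}=\gamma_a+\gamma_i$, and after subtracting degree functionals $f_{ai}=0$. The parts of $f$ inside and outside $A$ are now separately constant.

The inside part is constant on the binary trees with leaves $A$ and a root leaf, so it is a combination of their degree functionals. It vanishes on pairs containing the root, so its coefficients on $A$ are all equal. The outside part is constant on $G$, so it is a combination of $d$ and the degree functionals of $[m]$. Therefore $f$ is a combination of $d^*$, $\delta_A$ and degree functionals.

A vertex of the larger polytope with $s_A=0$ satisfies $d^*\cdot y\ge d_0$, as we see by deleting all but one leaf of $A$ and using \eqref{e:nest}. Let $\lambda$ be the maximum of $(d_0-d^*\cdot y)/s_A$ over the other vertices. Then $d^*\cdot y+\lambda s_A\ge d_0$ is valid. It is tight on $\mathcal R$ and at a vertex with $s_A>0$, and it is strict at a graft on a vertex outside $G$. So it defines a facet. If this facet were centered at some $w\notin A$, then fixing $\tau$ would show that $G$ is centered at $w$. Thus we may continue with the next leaf, which proves (1).

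In (2), the inequality $d^*\cdot y\ge d_0$ holds for all tours by the triangle inequality, so $\lambda\le0$ at each step. Grafting on the given network yields a tight point of the polytope with $s_A>0$, so $\lambda\ge0$.
\end{proof}

For example, the excluded node and cyclic order facets of BME(5,1) in \cite[Section 6]{DF} violate \eqref{e:four} on every four leaves. So both families lift to BME($n,n-4$) for all $n\ge7$.

\begin{corollary}\label{c:lift}
Let $d\cdot y\ge d_0$, in tight triangular form, define a facet of $\operatorname{STSP}(m)$ other than a bound $y_{ij}\ge0$ or $y_{ij}\le1$. If no $A_v$ has size two, then $d^*\cdot y\ge d_0$ defines a facet of $P(n,k)$ for all $k\le n-m$.
\end{corollary}
\begin{proof}
If $g$ is not constant, the tours minimizing $\sum_ig_iy_{vi}$ all use some edge or all avoid some edge. So the facet is not centered at any leaf. Given $v$, choose $p,q$ with $d_{pq}=d_{pv}+d_{vq}$, and a tight tour using $pq$. Inserting $v'$ into $pq$ gives a tight tour $vXv'Y$ with $X,Y$ nonempty and, say, $|X|\ge2$. Reversing $X$ keeps it tight. These two tours form a network with one bridge and $y_{vv'}=0$. Apply Theorem~\ref{t:lift}(2) with $j=0$.
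\end{proof}

Even for facets, the range in Theorem~\ref{t:stable} cannot be extended by more than three.

\begin{thm}\label{t:bike}
For $m\ge6$ and $n\ge m+2$, there is a facet of $\operatorname{STSP}(n)$, defined by a semimetric with $m$ classes, which does not survive at $n-m+2$.
\end{thm}
\begin{proof}
Let $L=m-4$. Take disjoint sets $T_1=\{a_1,b_1\}$, $T_2=\{a_2,b_2\}$ and $T_3=\{z_1,\dots,z_L\}$, and put $H_j=\{a_1,a_2,z_1,\dots,z_j\}$. The inequality
$$\sum_{j=1}^{L-1}\delta_{H_j}+(L-1)(\delta_{T_1}+\delta_{T_2})+\delta_{T_3}\ge 8L-6$$
is the bicycle inequality of \cite{CFN} with paths of $2$, $2$ and $L$ nodes. It is in tight triangular form, and defines a facet of STSP($m$) by \cite{NR2}. It is not a bound, since \eqref{e:four} fails on the ends of any two paths. Lift it to $[n]$ by Corollary~\ref{c:lift}, enlarging $z_1$.

A tight tour with $\delta_{T_1}>2$ must have $\delta_{T_1}=4$ and all the other listed cuts equal to 2. The same then holds for its restriction to the original $m$ leaves. There each $H_j$ is crossed only by $a_2b_2$ and by one edge inside $T_3$. This forces the tour $a_2a_1z_1\cdots z_Lb_1b_2$, which is indeed tight. A tight network on $m$ leaves with $h$ bridges which contains this tour thus has $y_{a_1b_1}=1-2^{-h}$. A coordinate smaller than 1 is at most $1/2$, so $h\le1$.

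Hence every tight network on $[n]$ with $s_{T_1}>0$ has deficiency at least $m-4$. At $k=n-m+2$ the deficiency is $m-5$, so the face lies in a second hyperplane $s_{T_1}=0$.
\end{proof}

\section{Combs}\label{combs}
A \emph{comb} consists of a handle $H$ and an odd number $t\ge3$ of disjoint teeth $T_1,\dots,T_t$, each meeting both $H$ and its complement. Gr\"otschel and Padberg \cite{GP} proved that
$$\delta_H+\sum_{i=1}^t\delta_{T_i}\ge3t+1$$
defines a facet of STSP($n$). The \emph{cells} are the classes of this semimetric. They are the two halves of each tooth, and the parts of $H$ and its complement outside all teeth, when nonempty. Corollary~\ref{c:lift} reaches only about $k=n-2t$, but combs survive further.

\begin{thm}\label{t:comb}
Consider a comb with no cell of size two.
\begin{enumerate}
\item If $t\ge5$, it gives a facet of $\operatorname{BME}(n,k)$ if and only if $k\le n-t-3$.
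\item If $t=3$ and the teeth cover $[n]$, it gives a facet if and only if $k\le n-5$.
\end{enumerate}
\end{thm}

Part (2) applies for $n=6$ and every $n\ge8$, so Theorem~\ref{t:only} does not extend to $k=n-5$. Necessity in both parts comes from the following lemma.

\begin{lemma}\label{l:broken}
If a binary network is tight for a comb and has $s_{T_1}>0$, then its deficiency is at least $t-1$. If $t\ge5$, it is at least $t$.
\end{lemma}
\begin{proof}
Some tour has $\delta_{T_1}\ge4$, and so $\delta_H\le t-1$. Restrict to one leaf $a_i\in H$ and one leaf $b_i\notin H$ from each tooth. Cuts do not increase, so we get a tight network $N$ with a tour $c$ that omits a tooth, say the edge $a_1b_1$. Color the leaves by membership in $H$, and call a bichromatic edge other than a tooth a \emph{defect}. On these $2t$ leaves, a tour is tight exactly when
\begin{equation}\label{e:budget}
\#\{\text{omitted teeth}\}+\#\{\text{defects}\}=1 .
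\end{equation}
So $c$ contains $T_2,\dots,T_t$ and has no defect. None of these teeth crosses a bridge, since twisting it would give two omitted teeth. None is a cherry, since twisting would give two defects. So each is carried by a node of degree at least four. A node carrying $j\ge2$ of them has degree at least $2j+1$. Thus a node carrying $j$ of them contributes at least $j$ to the deficiency, and the total is at least $t-1$.

Suppose equality holds. Then every internal node has $(\deg,j)=(3,0)$, $(4,1)$ or $(5,2)$. Call a bridge \emph{odd} if each side contains an odd number of $T_2,\dots,T_t$. In a tour omitting $a_1b_1$, the two edges crossing a bridge have different colors exactly when it is odd. Twisting an odd bridge in such a tour creates two bichromatic edges, and by \eqref{e:budget} one is $a_1b_1$.

So if there is an odd bridge, then $y_{a_1b_1}\ge1/2$, and it is the only bridge between $a_1$ and $b_1$. In particular it is the only odd bridge. Each of its ends then has degree four, and carries one tooth and one of $a_1,b_1$. This gives $t=3$.

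If there is no odd bridge, there is no node of degree four. Each node of degree five has just one bridge. So the nodes of degree three form a subtree, to which both $a_1$ and $b_1$ are attached. The two edges of $c$ running along any edge at these nodes have the same color. By connectivity, all edges of $c$ through the subtree have one color. This is impossible, since $a_1\in H$ and $b_1\notin H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:comb}]
For larger $k$ than stated, the lemma puts the face in the hyperplane $s_{T_1}=0$. This differs from the comb hyperplane, since some tight tours break $T_1$, as seen below. So the face is not a facet.

For sufficiency we first treat singleton cells, and then apply Theorem~\ref{t:lift}(2). The leaves are now $a_i\in H$ and $b_i\notin H$ for $1\le i\le t$, and possibly $a_0\in H$ and $b_0\notin H$ outside the teeth. Choose an index $l\ge1$ and pair off the other teeth. For each pair $\{i,j\}$ form a \emph{loop}: a rigid node with edges in the order $(\text{bridge},a_i,b_i,b_j,a_j)$. We use two kinds of networks.
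\begin{itemize}
\item A \emph{standard} network joins the loops, the cherry $\{a_l,b_l\}$, and $a_0$ if present, by a binary tree. If $b_0$ is present, it is placed between $b_i$ and $b_j$ in one loop. All teeth are used and $\delta_H=t+1$. The deficiency is $t$ if $b_0$ is present, and $t-1$ otherwise.
\item A \emph{broken} network has the leaf $a_l$ in place of the cherry. Between $b_i$ and $b_j$ in one loop it has $b_l$, or the cherry $\{b_l,b_0\}$ if $b_0$ is present. One tooth is omitted and $\delta_H=t-1$. The deficiency is $t$.
\end{itemize}
Both kinds are tight.

\emph{The case $t\ge5$.} By complementing $H$, assume that $a_0$ is present if $b_0$ is. Let $f$ be constant on the tight networks of deficiency at most $t$. For disjoint branches $U,V$, let $f(U,V)$ be the mean of $f_{uv}$ when $u$ and $v$ are the first leaves of independent random drawings of $U$ and $V$. Let $L$ be a loop on $\{i,j\}$, and let $R$ be a branch joining all the other loops. The first leaf of $R$ is one of its leaves $a_q$, each with positive probability. We claim that after subtracting degree functionals,
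\begin{equation}\label{e:clear}
f\text{ vanishes on all pairs meeting }H\text{, except teeth and pairs containing }b_0.
\end{equation}

Suppose $a_0$ is absent. Let $L$, $R$ and the cherry meet at one node of a standard network. Its deficiency is $t-1$, so we may compare the two contractions of any bridge. At the bridge of the cherry this gives
$$f(a_l,L)-f(b_l,L)=f(a_l,R)-f(b_l,R).$$
By Lemma~\ref{l:avg}(2), $f_{a_la_q}-f_{b_la_q}$ is independent of $q\ne l$. Using this, the bridge of $L$ gives $f_{a_ia_l}-f_{a_ja_l}=f(a_i,R)-f(a_j,R)$. By the same lemma the left side is independent of $l\ne i,j$. So \eqref{e:four} holds on $H$. Subtracting degree functionals, first at the $a_i$ and then at the $b_i$, gives \eqref{e:clear}.

Suppose $a_0$ is present, and normalize $f$ to vanish on pairs containing it. Let $V$ be the cherry of a standard network or the leaf $a_l$ of a broken one. Comparing the three binary trees joining $a_0,V,L,R$ gives
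$$f(V,L)=f(V,R)=f(L,R).$$
By Lemma~\ref{l:avg}(2), $f(V,a_q)$ is independent of $q\ne0,l$. Taking $V=a_l$ shows that all $f_{a_la_q}$ with $l,q\ge1$ have one value $\gamma$. Taking the cherry then shows that $f_{b_la_q}=\gamma$ for $q\ne0,l$. The sum of the coordinates not containing $a_0$ is a combination of degree functionals. Subtracting $\gamma$ times this sum gives \eqref{e:clear}.

Now exchange the roles of $j$ and $l$ in a standard network. In a loop without $b_0$ this gives $f_{b_ib_j}=f_{b_ib_l}$. In a loop with $b_0$ it gives $f_{b_0b_j}=f_{b_0b_l}$. Modulo degree functionals, the comb functional is $-2$ times the sum of the coordinates of the teeth and of the pairs outside $H$. Subtract a multiple of this sum, and of $\delta_{\{b_0\}}$ if $b_0$ is present. Then $f$ is supported on the teeth and the pairs $b_0a_i$. Comparing a standard with a broken network gives $f_{a_lb_l}=0$.

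If $b_0$ is present we use two more tight networks of deficiency $t$, both obtained from a standard one. First move the cherry so that it is the sibling of $b_0$. This gives $f_{b_0a_l}=0$. Second, take $b_0$ out of its loop and replace the cherry by a rigid node $(\text{bridge},a_l,b_l,b_0)$. This gives $f_{b_0a_0}=0$. Thus $f=0$, and the comb gives a facet at deficiency $t$.

\emph{The case $t=3$.} Here there are six leaves. By \eqref{e:budget} the tight tours are
$$c_{ij}=a_ib_ib_la_la_jb_j,\qquad c_l=a_ia_la_jb_jb_lb_i,\qquad\{i,j,l\}=\{1,2,3\}.$$
Each $c_{ij}$ differs by one reversal from each of $c_{il}$, $c_{lj}$ and $c_l$, and every such pair is a tight network with one bridge. These pairs form a connected graph containing the odd cycle $c_{12},c_{13},c_{23},c_{21},c_3$. An affine function vanishing at the midpoints of all its edges therefore vanishes at all nine tours. So the facet survives at $k=1$.

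\emph{Larger cells.} The comb is not centered at any leaf, since \eqref{e:four} fails on any two teeth. For $v=a_l$, take a standard network and replace $b_l$ by the cherry $\{v',b_l\}$. For $v=a_0$, attach $v'$ to the bridge of a loop. In both cases the network is tight, its deficiency is unchanged, and $y_{vv'}<1$. For leaves outside $H$, exchange $H$ with its complement in this construction. Theorem~\ref{t:lift}(2) and \eqref{e:nest} finish the proof.
\end{proof}

We have not classified all the surviving facets for $k\le n-5$, nor found the exact range for the combs excluded from Theorem~\ref{t:comb}. For facets with $m$ classes, Theorems~\ref{t:stable} and~\ref{t:bike} place the best general bound between $n-m-2$ and $n-m+1$. Its exact value remains open.

\end{document}
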